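# Hölder Continuous Torsion-Free $\mathrm G_2^*$-Structures on Closed Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathrm G_2^*$-structure $\varphi$ on a 7-manifold is torsion-free if $\varphi$ and $*\varphi$ are closed. We prove an existence $h$-principle for this system in a Hölder class $C^\alpha$. On a closed manifold, every homotopy class of $\mathrm G_2^*$-structures contains a torsion-free structure of class $C^\alpha$ for which $[\varphi]$ and $[*\varphi]$ are any prescribed classes with positive cup product. Consequently, a closed 7-manifold carries such a structure if and only if it is spin and $b_3>0$. The structure can be chosen smooth, with holonomy $\mathrm G_2^*$, on an open set of full measure.

*Key words:* holonomy; pseudo-Riemannian manifold; torsion-free $G$-structure; $h$-principle; convex integration

*Mathematics Subject Classification:* 53C29; 53C50; 53C10

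## 1 Introduction

The existence problem for a holonomy group has a local part and a global part. For the split group $\mathrm G_2^*\subset \mathrm{SO}(4,3)$ both can be phrased in terms of one 3-form. A $\mathrm G_2^*$-structure on a 7-manifold is a generic 3-form $\varphi$ of split type. It determines a metric of signature $(4,3)$ and a Hodge dual $*\varphi$. A smooth $\varphi$ is parallel, so that the holonomy lies in $\mathrm G_2^*$, exactly when
$$d\varphi=0,\qquad d{*\varphi}=0, \tag{1.1}$$
see [1, 5]. Solutions of (1.1) are called torsion-free.

The local part is well understood. Bryant [1] constructed metrics with holonomy $\mathrm G_2^*$. Fino and Kath listed the indecomposable Berger algebras strictly contained in $\mathfrak g_2^*$ [6] and realised those of Type I [7]. Types II and III were treated by Volkhausen [15, 16].

The global part asks which closed manifolds carry a solution of (1.1), and which classes $[\varphi]$, $[*\varphi]$ occur. For the compact group $\mathrm G_2$ there are strong restrictions [11]: the fundamental group is virtually abelian, $p_1\neq0$ unless the metric is flat, and the pairs of classes locally form a Lagrangian submanifold of $H^3\times H^4$. In the split case, Fino and Luján [8] found nilmanifolds with holonomy $\mathrm G_2^*$. Lê [12] showed that a closed 7-manifold has a $\mathrm G_2^*$-structure if and only if it is spin. Mayther [13] proved an $h$-principle for each of the two equations in (1.1) separately. Each of these is an open condition on a closed form. The full system is not: it asks a pair of closed forms to take values in a submanifold of codimension 35.

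Equations (1.1) make sense for continuous $\varphi$ in the sense of distributions, and we call such solutions torsion-free as well. In this paper we solve the global problem for Hölder continuous structures. We start from closed forms $\varphi$, $\psi$ with $\varphi\wedge\psi>0$ and remove the defect $\psi-*\varphi$ by adding rapidly oscillating exact forms.

The iteration follows Nash [14], Gromov [9], and De Lellis and Székelyhidi [4]. The idea of giving the waves disjoint supports comes from the Mikado flows of Daneri and Székelyhidi [3]. Two ingredients are particular to our setting. Three explicit waves remove the three irreducible components of the defect, and two of them use the isotropic flag underlying the Type I metrics of [7]. Moreover, any two decomposable 4-forms in dimension seven have a common factor, which allows us to separate arbitrarily large defects. We obtain

**Theorem 1.1.** *There is an absolute constant $\alpha>0$ with the following property. Let $M$ be a closed connected oriented 7-manifold with a smooth $\mathrm G_2^*$-structure $\varphi_*$, and let $A\in H^3(M,\mathbb R)$, $B\in H^4(M,\mathbb R)$.*

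1. *There is a torsion-free $\mathrm G_2^*$-structure $\varphi$ of class $C^\alpha$, homotopic to $\varphi_*$, with $[\varphi]=A$ and $[*\varphi]=B$, if and only if $\langle A\cup B,[M]\rangle>0$.*
2. *In that case, let $\varphi^\circ$ be any smooth torsion-free $\mathrm G_2^*$-structure near $0\in\mathbb R^7$. Then $\varphi$ can be chosen so that $M$ contains disjoint open balls, whose union has full measure, on each of which $\varphi$ is smooth and isomorphic to a restriction of $\varphi^\circ$.*

**Corollary 1.2.** *A closed connected 7-manifold carries a torsion-free $\mathrm G_2^*$-structure of class $C^\alpha$ if and only if it is spin and $b_3>0$.*

With an analytic model from [1], the metric has holonomy algebra $\mathfrak g_2^*$ on each ball. The models of [7] give the algebras of Type I instead. We define the Levi-Civita connection, and hence the holonomy, only on these balls, whereas (1.1) holds on all of $M$. Which closed manifolds carry *smooth* solutions is not decided here, see Remark 4.4.

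**Notation.** We often omit the sign $\wedge$. A *pair* is an element $(\varphi,\psi)$ of $\Lambda^3\oplus\Lambda^4$. A 4-form $e$ is identified with $(0,e)$, and exterior operations act on both entries. We fix a Riemannian metric on $M$, to which all norms, balls, measures and the derivative $\nabla$ refer. Bounds on sections are uniform bounds.

## 2 Pairs of forms and their defect

Let $a^1,a^2,a^3,b^1,b^2,b^3,c$ be a basis of $(\mathbb R^7)^*$. We put
$$a=a^1a^2a^3,\qquad b=b^1b^2b^3,\qquad \omega=\textstyle\sum_i a^ib^i,\qquad \nu=\tfrac16c\,\omega^3=-cab,$$
and orient $\mathbb R^7$ by $\nu$. The forms
$$\varphi_0=\sqrt2\,(a+b)+c\,\omega,\qquad \psi_0=\tfrac12\omega^2-\sqrt2\,c\,(a-b)$$
satisfy $\varphi_0\psi_0=7\nu$. In the ordered basis $(b^1,a^2,a^3,c,a^1,b^2,b^3)$, the form $\varphi_0$ is the one used in [7]. Its stabiliser $\mathrm G_2^*$ preserves $\nu$ and the metric $2\sum a^i\cdot b^i-c\cdot c$, and $\psi_0$ is its Hodge dual.

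A 3-form $\varphi$ on an oriented 7-dimensional space $T$ is *split* if $\varphi=\sigma\varphi_0$ for an isomorphism $\sigma\colon(\mathbb R^7)^*\to T^*$ with $\sigma\nu>0$. We call $\sigma$ an *adapted coframe*. Then $*\varphi=\sigma\psi_0$ and $\mathrm{vol}_\varphi=\sigma\nu$. Split forms constitute an open set, and a $\mathrm G_2^*$-structure is a continuous field of split forms.

As in the compact case [1], $\Lambda^4$ is the sum of three non-isomorphic irreducible $\mathrm G_2^*$-modules $\Lambda^4_1=\mathbb R\psi_0$, $\Lambda^4_7=(\mathbb R^7)^*\wedge\varphi_0$ and $\Lambda^4_{27}$. We use the filtration
$$\begin{aligned}
V_1&=\Lambda^4, & V_2&=\Lambda_7^4\oplus\Lambda^4_{27}=\{e\mid \varphi_0e=0\},\\
V_3&=\Lambda^4_{27}=\{e\in V_2\mid (\iota_X\psi_0)e=0\ \text{for all }X\}, & V_4&=0 .
\end{aligned}$$
Adapted coframes carry these spaces to spaces $V_k(\varphi)$ for every split $\varphi$.

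**Definition 2.1.** Let $\mathcal P$ be the set of pairs $z=(\varphi,\psi)$ with $\varphi$ split. The *defect* of $z$ is $D(z)=\psi-*\varphi$. For $k=1,2,3$, let $\Delta_k(z)$ be the norm of the projection of $D(z)$ to the invariant complement of $V_{k+1}(\varphi)$, and let $H_k=\{\Delta_k=0\}$.

The sets $H_1\supset H_2\supset H_3$ are $\mathrm{GL}^+(7,\mathbb R)$-invariant. The first is given by $\varphi\wedge\psi=7\,\mathrm{vol}_\varphi$ and the last by $\psi=*\varphi$. We use the same letters for the corresponding bundles over $M$. Put $z_0=(\varphi_0,\psi_0)$ and consider the decomposable 4-forms
$$e_1=-\tfrac7{\sqrt2}\,ca,\qquad e_2=a^1b,\qquad e_3=-2\sqrt2\,ca^1b^2b^3 .$$

**Lemma 2.2.** *The $\mathrm G_2^*$-orbit of $e_k$ spans $V_k$.*

*Proof.* It suffices to show that $e_k$ lies in $V_k$ and has a non-zero component in each irreducible summand of $V_k$. Comparing monomials gives $\varphi_0e_1=7\nu$, $\varphi_0e_2=\varphi_0e_3=0$, and $(\iota_X\psi_0)e_3=0$ for all $X$. Also $(\iota_X\psi_0)e_1\neq0$ for $X$ dual to $c$, and $(\iota_X\psi_0)e_2\ne0$ for $X$ dual to $a^1$.

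It remains to see that $e_1,e_2\notin\Lambda^4_1\oplus\Lambda^4_7$. An element of this sum has the form
$$x\psi_0+(\xi+yc)\varphi_0=\big[\tfrac x2\omega^2+\sqrt2\,\xi(a+b)\big]+c\big[\sqrt2(y-x)a+\sqrt2(y+x)b-\xi\omega\big]$$
with $\xi\in\operatorname{span}\{a^i,b^i\}$. The second bracket vanishes only if $x=y=0$ and $\xi=0$, which excludes $e_2$. If the first bracket vanishes, then $x=0$ and $\xi=0$, so the element is a multiple of $c(a+b)$. This excludes $e_1$. ∎

The next proposition provides the waves. Put $\xi_1=c$ and $\xi_2=\xi_3=a^1$.

**Proposition 2.3.** *For $k=1,2,3$ there are polynomial maps $P_k,Q_k\colon\mathbb R^2\to\Lambda^3\oplus\Lambda^4$, vanishing at the origin, such that $\xi_k\wedge P_k=\xi_k\wedge Q_k=0$ and*
$$Z_k(u,v,\theta):=z_0+uv\,e_k+P_k(u,v)\cos\theta+Q_k(u,v)\cos2\theta\ \in H_k$$
*for all $u,v,\theta$. For $k=1$ we assume $uv>-1$.*

*Proof.* *Case $k=3$.* Let $S(s,s')$ be the unimodular substitution
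$$a^2\mapsto a^2+sb^2,\qquad a^3\mapsto a^3+s'b^3,\qquad b^1\mapsto b^1-ss'a^1,$$
which fixes the other basis elements. It fixes $\omega$. With $\gamma_1=a^1b^2a^3$ and $\gamma_2=a^1a^2b^3$, it maps
$$a\mapsto a+s\gamma_1+s'\gamma_2+ss'a^1b^2b^3,\qquad b\mapsto b-ss'a^1b^2b^3 .$$
Writing $w_j=\sqrt2\,(\gamma_j,-c\gamma_j)$, we obtain
$$S(s,s')z_0=z_0+sw_1+s'w_2+ss'e_3\in H_3. \tag{2.1}$$
Now take $s=\sqrt2\,u\cos\theta$ and $s'=\sqrt2\,v\cos\theta$, so that $ss'=uv+uv\cos2\theta$. The terms $w_1$, $w_2$, $e_3$ are divisible by $a^1$.

*Case $k=2$.* The form $Y=a^1b^1a^2b^3$ satisfies $\varphi_0Y=0$ and $(\iota_X\psi_0)Y=0$ for all $X$. Hence $Y\in V_3$ and $z_0+s'Y\in H_2$. Since $S(s,0)Y=Y+se_2$, we get
$$S(s,0)(z_0+s'Y)=z_0+sw_1+s'Y+ss'e_2\in H_2 .$$
Choose $s$ and $s'$ as before.

*Case $k=1$.* Put $t=uv$ and consider
$$\varphi=\varphi_0+c\,(s\,a^1b^2+s'a^2b^1+y\,a^2b^2),\qquad \psi=\psi_0+(t-y/7)\,e_1 .$$
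Then $\varphi\psi_0=(7+y)\nu$ and $\varphi e_1=7\nu$, so $\varphi\psi=7(1+t)\nu$.

We have $\varphi=\sqrt2(a+b)+c\sum n_{ij}a^ib^j$ for a matrix $n$ with $\det n=1+y-ss'$. Suppose $\det n=(1+t)^3$. Then $\varphi$ arises from $\varphi_0$ by the substitution $c\mapsto(1+t)c$, $b^i\mapsto(1+t)^{-1}\sum_jn_{ij}b^j$, whose determinant is $1+t>0$. Thus $\varphi$ is split, $\mathrm{vol}_\varphi=(1+t)\nu$ and $(\varphi,\psi)\in H_1$. The condition on $\det n$ holds for
$$s=\sqrt2\,u\cos\theta,\qquad s'=-\sqrt2\,v\,(3+3t+t^2)\cos\theta,\qquad y=-\big((1+t)^3-1\big)\cos2\theta .$$
All oscillating terms are divisible by $c$. ∎

**Remark 2.4.** Let the basis be a coordinate coframe with $a^1=dx$, and let $s,s'$ be arbitrary functions of $x$. Then the pair (2.1) is closed, so it is a torsion-free plane wave. The isotropic covectors $a^1,b^2,b^3$ play the role of $dx_5,dx_6,dx_7$ in the normal form of [7]. Weak limits of these waves have a defect given by the mean of $ss'$. This is the source of the flexibility.

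## 3 Reduction of the defect

We fix a smooth function $\rho>0$ on $M$. For $\zeta=(\zeta_2,\zeta_3)\in\Omega^2(M)\oplus\Omega^3(M)$ we put $d_\rho\zeta=(d\zeta_2,\rho^{-1}d\zeta_3)$. The main case is $\rho=1$.

### 3.1 Oscillating forms

**Lemma 3.1.** *Let $h$ be a smooth $2\pi$-periodic function of mean zero. Let $\ell$ be a smooth function on an open set $U\subset M$, and let $w$ be a smooth pair with compact support in $U$. Let $K,\mu\ge1$ and $0<\varepsilon\le1$. Suppose that $|d\ell|\ge1/K$, that the derivatives of $\ell$ of orders one to three are bounded by $K$, and that*
$$|\nabla^lw|\le K\mu^l\quad(l=0,1,2),\qquad |d\ell\wedge w|\le K\varepsilon .$$
*Put $\lambda=\mu/\varepsilon$. Then there is a smooth $\zeta$ with $\operatorname{supp}\zeta\subset\operatorname{supp}w$ and*
$$|d_\rho\zeta-h(\lambda\ell)w|\le C\varepsilon,\qquad|\zeta|\le C\varepsilon,\qquad|\nabla d_\rho\zeta|\le C\lambda,$$
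*where $C$ depends only on $M$, $\rho$, $h$ and $K$.*

*Proof.* Let $\hat h$ be a periodic primitive of $h$ and let $X=\nabla\ell/|\nabla\ell|^2$. Let $w^\rho$ be $w$ with its 4-form multiplied by $\rho$. For $\zeta=\lambda^{-1}\hat h(\lambda\ell)\,\iota_Xw^\rho$ we have
$$d\zeta=h(\lambda\ell)\big(w^\rho-\iota_X(d\ell\wedge w^\rho)\big)+\lambda^{-1}\hat h(\lambda\ell)\,d(\iota_Xw^\rho).$$
All three estimates follow. ∎

### 3.2 Removing one component of the defect

**Proposition 3.2.** *There are absolute constants $m\in\mathbb N$ and $\kappa_0\in(0,1)$ with the following property. Given $k\in\{1,2,3\}$, $\rho$ and a compact set $\mathcal C\subset\mathcal P$, there are a compact set $\mathcal C'\subset\mathcal P$ and constants $C\geq1$, $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

*Let $z=(\varphi,\psi)$ be a smooth pair with values in $\mathcal C$, with $1+|\nabla z|\le L$ and $|D(z)|\le\delta$.*

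- *If $k=2$ or $3$, assume $\Delta_{k-1}(z)\le\varepsilon$.*
- *If $k=1$, assume $|D(z)-\kappa\,{*\varphi}|\le\varepsilon_0$ for some function $\kappa$ with $|\kappa|\le\kappa_0$.*

*Then there is a smooth $\zeta$ such that $z'=z+d_\rho\zeta$ has these properties:*

(a) *$z'$ takes values in $\mathcal C'$, and its 3-form is homotopic to $\varphi$ through split forms;*

(b) *$\Delta_k(z')\le C\varepsilon$;*

(c) *$|z'-z|\le C(\delta^{1/2}+\varepsilon)$, $\ |\zeta|\le C\varepsilon$ and $1+|\nabla z'|\le CL\varepsilon^{-m}$;*

(d) *$\zeta$ is supported within distance $2\varepsilon/L$ of $\operatorname{supp}D(z)$.*

The defect need not be small for $k=2,3$, and $\mathcal C'$ does not depend on $\varepsilon$.

*Proof.* All constants $C$, and those implicit in $O(\cdot)$, depend only on $M$, $\rho$ and $\mathcal C$.

*Freezing the coefficients.* Put $r=\varepsilon/L$ and choose a maximal $r$-separated set $\{x_i\}\subset M$. For small $\varepsilon_0$, at most $2\cdot9^7$ of these points lie within distance $4r$ of a given one. Choose smooth functions $\chi_i$ supported in $B(x_i,2r)$ with $\sum\chi_i^2=1$ and $|\nabla^l\chi_i|\le Cr^{-l}$ for $l\le2$.

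There is a compact set of coframes containing an adapted coframe for each 3-form occurring in $\mathcal C$. From this set choose $\sigma_i$ adapted to $\varphi(x_i)$. By Lemma 2.2 we can fix, once and for all, at most 35 elements $g_p\in\mathrm G_2^*$ such that the $g_pe_k$ form a basis of $V_k$.

For $I=(i,p)$, extend $\sigma_I=\sigma_ig_p$ to a neighbourhood of $x_i$ with constant coefficients in normal coordinates. Put $e_I=\sigma_Ie_k$ and $\chi_I=\chi_i$. Write the $V_k$-component of the defect at $x_i$ as $\sum_p\tau_{(i,p)}e_{(i,p)}$. The numbers $\tau_I$ satisfy $|\tau_I|\le C\min(\delta,1)$. Since $Lr=\varepsilon$, we have
$$(\varphi,*\varphi)=\sigma_Iz_0+O(\varepsilon)\ \text{ on }\operatorname{supp}\chi_I,\qquad D(z)=\sum_I\tau_I\chi_I^2e_I+O(\varepsilon)\ \text{ on }M. \tag{3.1}$$

*Separating the supports.* Join two distinct indices $I=(i,p)$ and $J=(j,p')$ by an edge if $\operatorname{dist}(x_i,x_j)<4r$. Each index lies on at most $N_0=70\cdot9^7$ edges. Hence we can colour the edges with colours $1,\dots,N=2N_0$ so that edges with a common index have different colours. Put $\lambda_n=r^{-1}\varepsilon^{-n}$. Fix a smooth $2\pi$-periodic function $\beta$, supported in $(0,\pi)+2\pi\mathbb Z$, such that $\beta^2$ has mean one.

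Consider an edge $\{I,J\}$ of colour $n$. At $x_i$, each of $e_I$ and $e_J$ is the product of a basis of a 4-dimensional subspace of $T_{x_i}^*M$. These two subspaces have a unit covector in common. Let $\ell$ be the function that is linear in normal coordinates at $x_i$ and has this differential. Then
$$|d\ell\wedge e_I|+|d\ell\wedge e_J|\le Cr\le C\varepsilon\qquad\text{on }B(x_i,6r).$$
Assign the factor $\beta(\lambda_n\ell)$ to $I$ and the factor $\beta(\lambda_n\ell+\pi)$ to $J$. These two factors have disjoint supports.

Let $f_{I,n}$ be the product of $\chi_I$ with all factors of colour at most $n$ assigned to $I$, and put $f_I=f_{I,N}$. The functions $f_I$ have pairwise disjoint supports, and
$$|f_I|\le(\max|\beta|)^{N_0},\qquad|\nabla^lf_{I,n}|\le C\lambda_n^l\quad(l\le2). \tag{3.2}$$

The difference $\tau_I(f_{I,n}^2-f_{I,n-1}^2)e_I$ is either zero or equal to $h(\lambda_n\ell)w$. Here $w=\tau_If_{I,n-1}^2e_I$, and $h$ is a translate of $\beta^2-1$. Apply Lemma 3.1 with $\mu=\lambda_{n-1}$ and sum over $I$ and $n$. The number of terms contributing at any point is bounded, so we obtain $\zeta'$ with
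$$d_\rho\zeta'=\sum_I\tau_I(f_I^2-\chi_I^2)\,e_I+O(\varepsilon). \tag{3.3}$$

*Adding the waves.* Put
$$u_I=|\tau_I|^{1/2}f_I,\qquad v_I=\operatorname{sgn}(\tau_I)\,u_I,$$
so that $u_Iv_I=\tau_If_I^2$.

For $k=1$ we must control this product. By assumption, $\tau_{(i,p)}=\kappa(x_i)t_p+O(\varepsilon_0)$, where the $t_p$ are the coefficients of $\psi_0$ in the basis $g_pe_1$. By (3.2), we can choose an absolute constant $\kappa_0$, and then $\varepsilon_0$, such that $|u_Iv_I|\le\frac12$.

Let $\ell_I$ be the linear function in normal coordinates with $d\ell_I=\sigma_I\xi_k$, and put $\theta_I=\lambda_{N+1}\ell_I$. The pairs $\sigma_IP_k(u_I,v_I)$ and $\sigma_IQ_k(u_I,v_I)$ are divisible by $d\ell_I$ and supported in $\operatorname{supp}f_I$. Lemma 3.1 with $\mu=\lambda_N$ gives $\zeta''$ with
$$d_\rho\zeta''=\sum_I\sigma_I\big(P_k(u_I,v_I)\cos\theta_I+Q_k(u_I,v_I)\cos2\theta_I\big)+O(\varepsilon). \tag{3.4}$$

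*Conclusion.* Put $\zeta=\zeta'+\zeta''$. Equations (3.1), (3.3) and (3.4) give
$$z'=(\varphi,*\varphi)+\sum_I\big(\sigma_IZ_k(u_I,v_I,\theta_I)-\sigma_Iz_0\big)+O(\varepsilon). \tag{3.5}$$
At each point at most one summand is non-zero. If it is the $I$-th, then $z'=\sigma_IZ_k(u_I,v_I,\theta_I)+O(\varepsilon)$ by (3.1). If there is none, then $z'=(\varphi,*\varphi)+O(\varepsilon)$.

The coframes $\sigma_I$ and the values $(u_I,v_I)$ range in fixed compact sets. By Proposition 2.3, $z'$ therefore lies within $O(\varepsilon)$ of a compact subset of $H_k$ that is independent of $z$ and $\varepsilon$. Let $\mathcal C'$ be a compact neighbourhood of this subset in $\mathcal P$. For small $\varepsilon_0$ we obtain (b) and the first part of (a). The same argument applies to (3.5) with $(su_I,sv_I)$ in place of $(u_I,v_I)$ for $0\le s\le1$, which gives the homotopy.

The first estimate in (c) follows from (3.3) and (3.4), since $P_k$ and $Q_k$ vanish at the origin. The other two follow from Lemma 3.1 with $m=N+2$, because $\lambda_{N+1}=L\varepsilon^{-N-2}$. Finally, the index $I$ contributes to $\zeta$ only if the defect at $x_i$ is non-zero. This proves (d). ∎

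By (b), we can apply the proposition for $k=1,2,3$ in turn, enlarging $\varepsilon$ by a constant factor each time. We call this a *stage*. It produces a pair with $|D|\le C\varepsilon$. If $z$ already takes values in $H_1$, the first application can be omitted.

## 4 Torsion-free structures on closed manifolds

We put $\alpha=1/(200m)$. Theorem 1.1 will follow from the next statement.

**Theorem 4.1.** *Let $\varphi$ be a smooth closed $\mathrm G_2^*$-structure on $M$, and let $\psi$ be a smooth closed 4-form with $\varphi\wedge\psi>0$. For every $\eta>0$ there are a $\mathrm G_2^*$-structure $\tilde\varphi$ of class $C^\alpha$, homotopic to $\varphi$, and a continuous $\zeta$ with $|\zeta|\le\eta$, such that*
$$(\tilde\varphi,*\tilde\varphi)=(\varphi,\psi)+d\zeta .$$
*In particular, $\tilde\varphi$ is torsion-free. It can be chosen to have the property in part 2 of Theorem 1.1.*

The proof occupies Sections 4.1 and 4.2.

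### 4.1 Approximate solutions

**Lemma 4.2.** *Under the assumptions of Theorem 4.1 there is a compact set $\mathcal C_0\subset\mathcal P$ with the following property. For every $\delta>0$ there is a smooth $\zeta$ with $|\zeta|\le\delta$ such that $z=(\varphi,\psi)+d\zeta$ takes values in $\mathcal C_0$, satisfies $|D(z)|\le\delta$, and has 3-form homotopic to $\varphi$.*

*Proof.* Define $\rho_0>0$ by $\varphi\wedge\psi=7\rho_0\,\mathrm{vol}_\varphi$. Choose $J$ so large that $\kappa=\rho_0^{1/J}-1$ satisfies $|\kappa|\le\kappa_0$, and put $\rho_j=\rho_0^{1-j/J}$ for $0\le j\le J$.

We construct pairs $(\varphi_j,\psi_j)$, differing from $(\varphi,\psi)$ by exact forms, such that $(\varphi_j,\psi_j/\rho_j)$ has arbitrarily small defect. Its values will lie in a compact set independent of the accuracy.

The pair $(\varphi,\psi/\rho_0)$ takes values in $H_1$, so a stage with weight $\rho_0$ settles $j=0$. Suppose that $(\varphi_{j-1},\psi_{j-1}/\rho_{j-1})$ has been constructed, with defect $E$. Then $(\varphi_{j-1},\psi_{j-1}/\rho_j)$ has defect
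$$\kappa\,{*\varphi_{j-1}}+(1+\kappa)E .$$
If $E$ is small enough, we can perform a stage with weight $\rho_j$ and arbitrarily small $\varepsilon$. This gives $(\varphi_j,\psi_j)$.

Since $\rho_J=1$, the last pair has the required defect. The other claims follow from (a) and (c) of Proposition 3.2. ∎

### 4.2 The iteration

From now on $\rho=1$. Let $\mathcal C\subset\mathcal P$ be the closed fibrewise $\eta_0$-neighbourhood of $\mathcal C_0$ for a small $\eta_0>0$. Constants may depend on $M$, $\mathcal C$ and the model $\varphi^\circ$, but not on the small number $\delta_0$ chosen below.

Let $z^{(0)}$ be given by Lemma 4.2 with $\delta=\delta_0$, and choose $L_0\ge1+|\nabla z^{(0)}|$. Put
$$\delta_{q+1}=\delta_q^2,\qquad L_{q+1}=L_q\delta_q^{-10m},\qquad R_q=\delta_q/L_q .$$
Then $L_q\le L_0\delta_q^{-10m}$ and $R_{q+1}\le\delta_qR_q$.

We construct smooth closed pairs $z^{(q)}$ with values in $\mathcal C$, and finite unions $F_q$ of disjoint closed balls, starting with $F_0=\varnothing$. They will satisfy
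$$|D(z^{(q)})|\le\delta_q,\qquad 1+|\nabla z^{(q)}|\le L_q,\qquad D(z^{(q)})=0\ \text{ on the }R_q\text{-neighbourhood of }F_q. \tag{4.1}$$

*Inserting the model.* After a linear change of coordinates we may assume $\varphi^\circ(0)=\varphi_0$. Choose a maximal $2R_q$-separated subset of
$$G_q=\{x\mid\operatorname{dist}(x,F_q)\ge2R_q\}.$$
At each chosen point $x$, take a coframe adapted to the 3-form of $z^{(q)}(x)$ from the fixed compact set of coframes. Pull back $(\varphi^\circ,*\varphi^\circ)$ by the corresponding linear normal coordinates, and call the result $z^\circ_x$.

On $B(x,R_q)$, the pair $y=z^\circ_x-z^{(q)}$ is closed, with $|y|\le C\delta_q$ and $|\nabla y|\le CL_q$. Its radial primitive $\zeta_x$ therefore satisfies $|\zeta_x|\le C\delta_qR_q$ and $|\nabla\zeta_x|\le C\delta_q$. Let $\chi_x$ be a standard cut-off function, supported in $B(x,R_q)$ and equal to one on $B(x,R_q/2)$. Put
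$$\hat z=z^{(q)}+\sum_xd(\chi_x\zeta_x),\qquad F_{q+1}=F_q\cup\bigcup_x\overline{B(x,R_q/4)} .$$
The balls $B(x,R_q)$ are disjoint, so
$$|\hat z-z^{(q)}|\le C\delta_q,\qquad|D(\hat z)|\le C\delta_q,\qquad1+|\nabla\hat z|\le CL_q .$$
Moreover, $\hat z=z_x^\circ$ on $B(x,R_q/2)$, and $D(\hat z)$ vanishes on the $R_q/4$-neighbourhood of $F_{q+1}$.

*Reducing the defect.* Let $z^{(q+1)}$ be the result of a stage applied to $\hat z$, with $\kappa=0$ and $\varepsilon=\delta_q^3$. By (c), the three applications change the pair by at most $C\delta_q^{1/2}$, $C\delta_q^{1/4}$ and $C\delta_q^{1/8}$, respectively. Hence
$$|z^{(q+1)}-z^{(q)}|\le C\delta_q^{1/8},\qquad|D(z^{(q+1)})|\le C\delta_q^3,\qquad1+|\nabla z^{(q+1)}|\le CL_q\delta_q^{-9m}. \tag{4.2}$$
By (d), the changes take place within distance $C\delta_q^3/L_q$ of $\operatorname{supp}D(\hat z)$.

Choose $\delta_0$ so small that this distance is less than $R_q/8$, that $R_{q+1}\le R_q/8$, and that (4.2) implies the first two bounds in (4.1) for $q+1$. We also require $C\sum_q\delta_q^{1/8}<\eta_0$. Then all pairs, including the intermediate ones, stay in $\mathcal C$. Thus (4.1) holds for $q+1$, and $z^{(q+1)}=\hat z$ on $F_{q+1}$.

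*Convergence.* Interpolating between the first and the last estimate in (4.2) gives
$$\|z^{(q+1)}-z^{(q)}\|_{C^\alpha}\le CL_0^\alpha\,\delta_q^{(1-\alpha)/8-20m\alpha}.$$
The exponent is positive, so $z^{(q)}$ converges in $C^\alpha$. The limit takes values in $\mathcal C$ and has defect zero. It therefore has the form $(\tilde\varphi,*\tilde\varphi)$.

The primitives added in step $q$ are bounded by $C\delta_q$. Hence $(\tilde\varphi,*\tilde\varphi)=(\varphi,\psi)+d\zeta$ with $\zeta$ continuous, and $|\zeta|\le\eta$ if $\delta_0$ is small. Since the limit is $\eta_0$-close to $z^{(0)}$, the structure $\tilde\varphi$ is homotopic to $\varphi$.

*The smooth part.* Once a ball belongs to some $F_q$, the pair is never changed on it again. So $\tilde\varphi$ is a copy of the model there.

Let $v_q$ be the measure of $M\setminus F_q$. The balls $B(x,2R_q)$ cover $G_q$, so the new balls have total measure at least $c_0|G_q|$ for a constant $c_0\in(0,1)$. For $q\ge1$, the balls in $F_q$ are disjoint and have radius at least $R_{q-1}/4$. Their $2R_q$-collars therefore have total measure at most $CR_q/R_{q-1}\le C\delta_{q-1}$. It follows that
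$$v_{q+1}\le(1-c_0)v_q+C\delta_{q-1},$$
so $v_q\to0$. This proves Theorem 4.1. ∎

### 4.3 Prescribing the cohomology classes

We use the following case of Mayther's $h$-principle [13]: *on a closed oriented 7-manifold, every smooth split 3-form is homotopic, through split 3-forms, to a smooth closed one in any prescribed class of $H^3(M,\mathbb R)$.*

*Proof of Theorem 1.1.* A continuous closed form is a uniform limit of smooth closed forms in the same class. Hence a continuous torsion-free structure satisfies
$$\langle[\varphi]\cup[*\varphi],[M]\rangle=7\int_M\mathrm{vol}_\varphi>0. \tag{4.3}$$

Conversely, suppose $\langle A\cup B,[M]\rangle>0$. Choose a smooth closed split form $\varphi\in A$ homotopic to $\varphi_*$, a smooth closed form $\psi_1\in B$, and a positive 7-form $\Omega$ with integral $\langle A\cup B,[M]\rangle$. Then $\varphi\wedge\psi_1-\Omega=d\gamma$ for a 6-form $\gamma$.

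Exterior multiplication by $\varphi$ is injective on $\Lambda^1$. By duality it maps $\Lambda^3$ onto $\Lambda^6$, so $\gamma=\varphi\wedge\vartheta$ for a smooth 3-form $\vartheta$. The form $\psi=\psi_1+d\vartheta$ lies in $B$ and satisfies
$$\varphi\wedge\psi=\varphi\wedge\psi_1-d\gamma=\Omega>0 .$$
Theorem 4.1 now gives both assertions. ∎

*Proof of Corollary 1.2.* A continuous $\mathrm G_2^*$-structure can be approximated by smooth ones. By [12], these exist if and only if $M$ is spin. If a torsion-free structure exists, then $b_3>0$ by (4.3). Conversely, if $b_3>0$, Poincaré duality provides classes $A$ and $B$ with positive cup product. ∎

**Example 4.3.** The manifolds $S^3\times S^4$ and $S^2\times S^2\times S^3$ carry torsion-free $\mathrm G_2^*$-structures of class $C^\alpha$.

Every finitely presented group is the fundamental group of a closed manifold with such a structure. Take the boundary of a regular neighbourhood of a presentation complex in $\mathbb R^8$, and form the connected sum with $S^3\times S^4$.

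The derivative of $\mathrm{vol}_\varphi$ in a direction $\dot\varphi$ is $\frac13{*\varphi}\wedge\dot\varphi$. So the torsion-free structures in a class $A$ are the critical points of Hitchin's functional $\int_M\mathrm{vol}_\varphi$ on that class [10]. By Theorem 1.1 and (4.3), if $M$ is spin and $A\neq0$, every positive number is a critical value on the $C^\alpha$ structures in $A$.

**Remark 4.4.** Our exponent is very small, and we have not tried to optimise it. The method cannot pass $1/3$, because it does not notice the weight $\rho$. Indeed, let $\rho>0$ be any smooth function. Use the weights $\rho_0^{1-j/J}\rho^{j/J}$ in Section 4.1, and use $d_\rho$ in Section 4.2 without inserting the model. This yields a $C^\alpha$ structure with
$$d\varphi=0,\qquad d(\rho\,{*\varphi})=0 .$$

For structures of class $C^{\alpha'}$ with $\frac13<\alpha'\le\frac12$, these equations force $\rho$ to be constant. This follows by the commutator argument of Constantin, E and Titi [2]. Mollify in a chart at scale $\varepsilon$, and let $X$ be a vector field with compact support in the chart. Then
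$$(\rho\,{*\varphi})_\varepsilon=\rho\,{*(\varphi_\varepsilon)}+O(\varepsilon^{2\alpha'}),$$
while $\mathcal L_X\varphi_\varepsilon$ is exact and of size $O(\varepsilon^{\alpha'-1})$. Therefore
$$0=\int(\rho\,{*\varphi})_\varepsilon\wedge\mathcal L_X\varphi_\varepsilon=-3\int X(\rho)\,\mathrm{vol}_{\varphi_\varepsilon}+O(\varepsilon^{3\alpha'-1}).$$
Letting $\varepsilon\to0$ gives $d\rho=0$. Whether Theorem 1.1 itself holds for larger exponents, or for smooth structures, remains open.
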